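\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\dpb}{\partial_{\bar p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

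\allowdisplaybreaks

\begin{document}

\title{Isometric isomorphisms of Pick algebras of plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pick algebra, Pick body, model space, conjugation, isometric isomorphism, analytic capacity, Riemann surface.}
\subjclass[2020]{30E05, 30H05, 46J15, 47B35}

\begin{abstract}
We show that an arbitrary plane domain is determined, up to conformal equivalence and removable sets, by Nevanlinna--Pick interpolation at any three of its points. In fact, every isometric isomorphism between Pick algebras of dimension at least three comes from a conformal map. Finite bordered Riemann surfaces of genus at most $\gamma$ are determined by $2\gamma+3$ nodes, but not by $2\gamma+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in the extended plane $\widehat{\C}$ and let $H^\infty(\Omega)$ be the algebra of bounded analytic functions on $\Omega$. We always assume that this algebra contains a non-constant function. By a \emph{divisor} of degree $n$ we mean a formal sum $Z=z_1+\cdots+z_n$ of points of $\Omega$, called \emph{nodes}, with repetitions allowed. If $I_Z$ denotes the ideal of functions which vanish on $Z$, counting multiplicity, then the $n$-dimensional Banach algebra
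\[
\A(\Omega,Z):=H^\infty(\Omega)/I_Z
\]
is the \emph{Pick algebra} of $Z$. We write $[f]$ for the class of $f$. When the nodes are distinct, the closed unit ball of $\A(\Omega,Z)$ is the \emph{Pick body}
\[
\{(f(z_1),\ldots,f(z_n)) : f\in H^\infty(\Omega),\ \norm{f}_\infty\le 1\},
\]
which lists the solvable Nevanlinna--Pick problems at these nodes \cite{CLW}.

For the unit disk $\D$ we have $I_Z=\Theta H^\infty$, where $\Theta$ is a finite Blaschke product. A theorem of Sarason \cite{Sarason} identifies $\A(\D,Z)$ with the algebra of analytic truncated Toeplitz operators on the model space $H^2\ominus\Theta H^2$. Garcia, Ross, and Wogen \cite{GRW} classified such algebras, and the more general algebras of Sedlock \cite{Sed}, up to spatial isomorphism. They then asked whether isometric isomorphism is already enough. Using work of Cole and Wermer \cite{CW}, they showed that for distinct nodes the Banach algebra $\A(\D,Z)$ determines $Z$ up to a disk automorphism. Davidson, Ramsey, and Shalit \cite{DRS} proved a theorem of the same kind for the multiplier algebras of varieties in a finite-dimensional ball. Recently, Biswas \cite{Biswas} showed that the automorphism group of a Pick body is the product of $\operatorname{Aut}(\D)$ and a finite group of permutations of the nodes. For nodes in a polydisk he realized these permutations by holomorphic maps.

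In these classification theorems the ambient domain is fixed in advance. On the other hand, a classical theorem of Chevalley and Kakutani says that the \emph{full} algebra $H^\infty(\Omega)$ determines $\Omega$ up to conformal equivalence \cite{Kakutani,Rudin}. Here one must assume that $\Omega$ is \emph{maximal}, meaning that there is no larger domain to which all of $H^\infty(\Omega)$ extends boundedly. This is only a normalization, since every $\Omega$ lies in a maximal domain with the same bounded analytic functions \cite{Rudin}.

Our aim here is to show that a \emph{three-dimensional} quotient of $H^\infty(\Omega)$ already determines $\Omega$. More precisely, we prove that every isometric isomorphism between Pick algebras of maximal domains, of dimension at least three, is composition with a conformal map (Theorem \ref{main}). We assume nothing about the connectivity or the boundary of the domains. Thus a single convex body in $\C^3$ records all the conformal moduli of $\Omega$, even when there are infinitely many. We will also see that the possible values of the first two Laurent coefficients of the functions bounded by one off a compact set determine the complement of that set (Corollary \ref{Laurent}). Two nodes never suffice. On a finite bordered Riemann surface of genus $\gamma$, the exact number of nodes needed to recover the surface turns out to be $2\gamma+3$ (Theorem \ref{surfaces}).

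The methods available for the disk depend on the fact that one Pick matrix decides every interpolation problem. On a multiply connected domain, Abrahamse's theorem \cite{Abrahamse} requires a torus of Pick matrices. See \cite{FV,McC,MP} for the question of which matrices are needed and for the resulting operator algebras. We know of no earlier result which recovers a multiply connected domain from one of its Pick algebras.

We proceed instead by finding a copy of $\Omega$ inside the dual of $\A(\Omega,Z)$. To each $p\in\Omega$ we attach a two-dimensional model space with a conjugation, and with it a supporting hyperplane of the Pick body. Differentiation with respect to $p$ shows that the Pick algebra determines the complex structure of this family of hyperplanes. It also determines a conformal metric which dominates the Carath\'eodory metric, and this metric is what locates the boundary of $\Omega$.

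\section{Pick algebras}\label{SectionPick}

Isomorphisms are always understood to be complex algebra isomorphisms. Our main result is the following.

\begin{Theorem}\label{main}
Let $\Omega$ and $\wt\Omega$ be maximal domains, with divisors $Z$ and $\wt Z$ of degree $n\ge3$. If $\Phi:\A(\Omega,Z)\to\A(\wt\Omega,\wt Z)$ is an isometric isomorphism, then there is a unique conformal map $\psi$ of $\wt\Omega$ onto $\Omega$ such that $\psi(\wt Z)=Z$ and
\[
\Phi[f]=[f\circ\psi],\qquad f\in H^\infty(\Omega).
\]
\end{Theorem}

The proof is completed in Section \ref{SectionIso}. We begin with some general facts about $\A=\A(\Omega,Z)$. After a M\"obius transformation we may assume that $\Omega\subset\C$. Put
\[
Q(z):=(z-z_1)\cdots(z-z_n).
\]
If $f\in H^\infty(\Omega)$ vanishes at $\zeta\in\Omega$, then $f/(z-\zeta)$ is also bounded. Starting from a non-constant function, forming products, and dividing out surplus zeros, we obtain $g\in H^\infty(\Omega)$ which vanishes at each node to exactly the same order as $Q$. The functions $gP/Q$, with $P$ a polynomial of degree less than $n$, are bounded and realize every jet on $Z$. Hence $\A=\C[z]/(Q)$ as an algebra, and $[f]$ makes sense for any $f$ which is analytic near the nodes.

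The ideals of $\A$ are the $I_Y/I_Z$ with $Y\le Z$, and the minimal ones are spanned by the classes of $Q/(z-z_j)$. Every invertible element has a square root, and $1$ has finitely many. Each linear functional on $\A$ has the form $x\mapsto\tau(xy)$ for a unique $y\in\A$, where
\[
\tau[f]:=\sum_{Q(\zeta)=0}\Res_{\zeta}\frac{f}{Q}.
\]
This functional annihilates no non-zero ideal if and only if $y$ is invertible.

By Montel's theorem, every class has a representative of minimal norm. The next lemma is a version of an argument of Fisher \cite{Fisher}.

\begin{Lemma}\label{strict}
Each element of $\A$ of norm one has exactly one representative of norm one. Moreover, $\A$ is strictly convex.
\end{Lemma}

\begin{proof}
For both statements it is enough to show that if $f_1\ne f_2$ lie in the unit ball of $H^\infty(\Omega)$ and $f=(f_1+f_2)/2$, then $\norm{[f]}<1$. With $g=(f_1-f_2)/2$ we have $|f|^2+|g|^2\le1$, whence $|f|+\frac12|g|^2\le1$. Write $g^2=Q_0g_0$, where $Q_0$ is a polynomial whose zeros are nodes and $g_0$ does not vanish at any node. Choose $k\in H^\infty(\Omega)$ with $[kg_0]=[f]$. The function $k/Q_0$ is bounded outside small disks about the nodes. For small $\epsilon>0$ we therefore have $|f+\epsilon kg_0|\le 1$ outside these disks, and inside them by the maximum principle. Thus $(1+\epsilon)\norm{[f]}\le1$.
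\end{proof}

Let $\m:=\{[f]:f(z_1)=0\}$. We call $(a,c)\in\m\times\A^*$ a \emph{norming pair} if
\[
\norm{a}=1,\qquad c(a)=\norm{c}>0.
\]
If $(a,c)$ is a norming pair and $\mu\in\C\setminus\{0\}$, then $((\ol\mu/\mu)a,\mu^2c)$ is another.

\begin{Lemma}\label{pairs}
If $(a,c)$ and $(\wt a,\wt c)$ are norming pairs and $\wt c|_{\m}=\mu^2c|_{\m}$, then $\wt a=(\ol\mu/\mu)a$ and $\wt c=\mu^2c$.
\end{Lemma}

\begin{proof}
We may assume that $\mu=1$. Strict convexity gives $\wt a=a$. For $t\in\D$ we have $\norm{(a+t)(1+\ol ta)^{-1}}\le1$, so that
\[
\Re\big(t\,c(1)-\ol t\,c(a^2)\big)\le O(|t|^2).
\]
It follows that $c(1)=\ol{c(a^2)}$, and the same holds for $\wt c$. Since $a^2\in\m$, we get $\wt c(1)=c(1)$.
\end{proof}

\section{A family of model spaces}\label{SectionModel}

Throughout this section $Z$ has degree three. For $p\in\C$ define
\[
\omega_p:=\frac{(z-p)\,dz}{2\pi i\,Q(z)},\qquad B_p(x,y):=\tau\big([z-p]xy\big),\quad x,y\in\A.
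\]
We omit the brackets when functions appear as arguments of $B_p$. The significance of the number three is that $\omega_p$ has neither a zero nor a pole at $\infty$.

\subsection{Finitely connected domains}
Let $G\subset\C$ be a bounded domain which contains the nodes and is bounded by $m$ disjoint analytic Jordan curves. Let $A(G)$ be the algebra of continuous functions on $\ol G$ which are analytic in $G$. For $p\in G$, write $\langle\cdot,\cdot\rangle_p$ and $\norm{\cdot}_p$ for the inner product and norm of $L^2(\partial G,|\omega_p|)$. This space carries the conjugation
\[
C_p\phi:=\theta_p\ol\phi,\qquad \theta_p:=|\omega_p|/\omega_p,
\]
which satisfies
\begin{equation}\label{pairing}
\int_{\partial G}\phi\,(C_p\chi)\,\omega_p=\langle\phi,\chi\rangle_p.
\end{equation}
In the spirit of Garabedian's duality \cite{Garabedian}, and by analogy with the model spaces of the disk, we set
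\[
\K_p:=\{\phi\in A(G):C_p\phi\in A(G)\}.
\]

We will use the argument principle in the following form. Suppose that $\theta$ is a real-analytic unimodular function on $\partial G$ and that $\phi\in A(G)$ is a non-zero solution of $\phi=\theta\ol\phi$. Then $\phi$ extends analytically across $\partial G$ by reflection, and
\begin{equation}\label{count}
2\,\#\{\text{zeros in }G\}+\#\{\text{zeros on }\partial G\}=\operatorname{wind}\theta .
\end{equation}
Furthermore, the number of zeros on each boundary curve has the same parity as the winding number of $\theta$ along that curve.

\begin{Lemma}\label{basis}
The space $\K_p$ has a basis $u_p,v_p$ such that
\[
u_p=C_pv_p,\qquad u_p(p)=0,\qquad v_p(p)=1,\qquad |u_p|<|v_p|\ \text{ in }G.
\]
The maps $p\mapsto u_p$ and $p\mapsto v_p$ from $G$ to $A(G)$ are $C^\infty$.
\end{Lemma}

\begin{proof}
The function $(z-p)/Q$ has winding number $-2$ along the outer boundary curve and $0$ along the others. The tangent has winding number $1$ along the outer curve and $-1$ along the others. Hence $\theta_p$ has winding number $1$ along every boundary curve.

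Let $V_p$ be the real space of solutions of $\phi=\theta_p\ol\phi$ in $A(G)$, so that $\K_p=V_p\oplus iV_p$. A non-zero element of $V_p$ vanishes somewhere on each boundary curve, and so by \eqref{count} it has no zeros in $G$. Evaluation at any point of $G$ is therefore injective on $V_p$, and $\dim V_p\le2$.

The Riemann--Roch theorem for bordered surfaces \cite[Thm.~C.1.10]{MS} says that
\[
\ol\partial:\{\phi\in W^{1,4}(G):\phi=\theta_p\ol\phi\text{ on }\partial G\}\to L^4(G)
\]
is a real Fredholm operator of index $(2-m)+\operatorname{wind}\theta_p=2$. Consequently it is surjective and $\dim V_p=2$. For $p$ near $p_0$ we have $\theta_p=\theta_{p_0}g_p/\ol{g_p}$, where $g_p$ is a smooth zero-free function on $\ol G$ which depends smoothly on $p$ and equals $\sqrt{(z-p_0)/(z-p)}$ near $\partial G$. The substitution $\phi=g_p\phi_0$ produces a smooth family of surjective Fredholm operators on a fixed space. Thus $V_p$ depends smoothly on $p$.

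Choose $\phi_1,\phi_2\in V_p$ with $\phi_1(p)=1$ and $\phi_2(p)=i$. The quotient $\phi_2/\phi_1$ takes no real values in $G$, so it maps $G$ into the upper half-plane. The functions $u_p=(\phi_1+i\phi_2)/2$ and $v_p=(\phi_1-i\phi_2)/2$ have the required properties.
\end{proof}

We now differentiate with respect to $p$, keeping $z$ fixed. Primes denote derivatives with respect to $z$, and we often drop the subscript $p$. Define
\[
\nabla:=\partial_p-\frac{1}{2(z-p)}=(z-p)^{-1/2}\,\partial_p\,(z-p)^{1/2}.
\]
Since $\dpb\theta_p=-\theta_p/(2\ol{(z-p)})$, we have
\begin{equation}\label{intertwine}
C_p\nabla\phi_p=\dpb C_p\phi_p
\end{equation}
for every smooth family $\phi_p$ of functions on $\partial G$.

\begin{Lemma}\label{Dirac}
With $\beta(p):=-\frac32u_p'(p)$, we have
\begin{equation}\label{eq-Dirac}
\nabla u=\beta v,\qquad \dpb v=\ol\beta u.
\end{equation}
\end{Lemma}

\begin{proof}
Since $u_p(p)=0$, the function $\nabla u$ belongs to $A(G)$. By \eqref{intertwine} its conjugate is $\dpb v$, so both functions lie in $\K_p$. Differentiating $v_p(p)=1$ shows that $\dpb v$ vanishes at $z=p$. Hence $\dpb v$ is a multiple of $u$ and $\nabla u$ is the conjugate multiple of $v$. Differentiating $u_p(p)=0$ gives $(\nabla u)(p)=-u'(p)-\frac12u'(p)$.
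\end{proof}

\begin{Remark}
Differentiation with respect to a branch point is familiar from the theory of isomonodromic deformations \cite{SMJ}. The system \eqref{eq-Dirac} has the same form as the classical equations of a surface in projective space referred to its asymptotic lines \cite{Ferapontov}. That analogy suggested the next subsection, although we use no results from either theory.
\end{Remark}

\subsection{A conformal metric}
Suppose that $p$ is not a node and let $w:=\nabla v$. Near $z=p$ we have
\begin{equation}\label{poles}
w=-\frac{1}{2(z-p)}+O(1),\qquad \nabla w=-\frac1{4(z-p)^2}+O\Big(\frac1{z-p}\Big).
\end{equation}
The conjugates of these functions are $\dpb u$ and $\dpb^2u$. Both belong to $A(G)$ and vanish at $z=p$, as one sees by differentiating $u_p(p)=0$. Let $\delta$ denote the determinant of the matrix of $B_p$ with respect to $u,v,w$.

\begin{Lemma}\label{metric}
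If $p\in G$ is not a node, then $[u],[v],[w]$ is a basis for $\A$. Define $\kappa=\kappa(p)$ and $\alpha=\alpha(p)$ by
\begin{equation}\label{kappa}
[\dpb u]\in\kappa[w]+\spn\{[u],[v]\},\qquad [\nabla w]\in\alpha[u]+\spn\{[v],[w]\}.
\end{equation}
Then
\begin{equation}\label{gap}
4|Q(p)|\,(1-|\kappa|^2)\,|\delta|=\norm{v}_p^2\,\dist_p(v,\C u)^2,
\end{equation}
and every $h\in A(G)$ with $\norm{h}_\infty\le1$ satisfies
\begin{equation}\label{Schwarz}
|h'(p)|\le \rho(p):=2|\alpha\kappa|^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We evaluate the integrals in \eqref{pairing} by residues. The nodes contribute $B_p$, and $p$ contributes only when the integrand has a multiple pole there. In particular, $B_p(\phi,C_p\chi)=\langle\phi,\chi\rangle_p$ for $\phi,\chi\in\K_p$. Thus $B_p$ is non-degenerate on $\K_p$, and its determinant with respect to $u,v$ has modulus $\norm{v}_p^2\dist_p(v,\C u)^2$.

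Let $w_0$ be the component of $w$ orthogonal to $\K_p$. Then $C_pw_0$ is also orthogonal to $\K_p$, so both functions are $B_p$-orthogonal to $\K_p$. Moreover,
\[
B_p(w_0,C_pw_0)=\norm{w_0}_p^2>0.
\]
The $B_p$-orthogonal complement of $\spn\{[u],[v]\}$ in $\A$ is a complementary line. It is therefore spanned by $[w_0]$. This proves the first assertion and shows that $[C_pw_0]=\kappa[w_0]$. With $b:=B_p(w_0,w_0)$ we get $\kappa b=\norm{w_0}_p^2$.

The integrals of $w_0^2\omega_p$ and $(C_pw_0)^2\omega_p$ are complex conjugates of one another. By \eqref{poles}, and because $\kappa b$ is real, this gives
\[
b+\frac1{4Q(p)}=\ol{\kappa^2b}=|\kappa|^2b,\qquad\text{that is,}\qquad (1-|\kappa|^2)\,b=-\frac{1}{4Q(p)}.
\]
The function $M:=C_pw_0-\kappa w_0$ vanishes on $Z$. The residues of $M$ and $C_pM$ at $p$ are $\kappa/2$ and $-1/2$, respectively. Hence
\[
\norm{M}_p^2=\int_{\partial G}M\,(C_pM)\,\omega_p=-\frac{\kappa}{4Q(p)}=(1-|\kappa|^2)\norm{w_0}_p^2 .
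\]
Therefore $|\kappa|<1$. Since $\delta$ is $b$ times the determinant with respect to $u,v$, we obtain \eqref{gap}.

Next choose $\alpha_1,\alpha_2$ so that $L:=\nabla w-\alpha u-\alpha_1v-\alpha_2w$ vanishes on $Z$. Its conjugate
\[
C_pL=\dpb^2u-\ol\alpha v-\ol{\alpha_1}u-\ol{\alpha_2}\,\dpb u
\]
belongs to $A(G)$ and takes the value $-\ol\alpha$ at $p$. By \eqref{poles},
\[
\norm{L}_p^2=\int_{\partial G}L\,(C_pL)\,\omega_p=\frac{\ol\alpha}{4Q(p)}.
\]
If $\norm h_\infty\le1$ and $h(p)=0$, then
\[
\frac{|h'(p)|}{8|Q(p)|}=\left|\int_{\partial G}h\,L\,(C_pM)\,\omega_p\right|\le\norm{L}_p\norm{M}_p=\frac{|\alpha\kappa|^{1/2}}{4|Q(p)|}.
\]
Composing with a disk automorphism removes the restriction $h(p)=0$.
\end{proof}

\begin{Example}
If $G=\D$ and $Q(z)=z^3$, then
\[
u_p(z)=\frac{(z-p)(1-\ol pz)^{1/2}}{(1-|p|^2)^{3/2}},\qquad v_p(z)=\frac{(1-\ol pz)^{3/2}}{(1-|p|^2)^{3/2}}.
\]
One finds that $\kappa=-p^3$ and $\rho=(1-|p|^2)^{-1}$. In this case \eqref{Schwarz} is the Schwarz--Pick inequality.
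\end{Example}

\subsection{Arbitrary domains}
We return to a general domain $\Omega\subset\C$. Choose domains $G_\nu$ as above with $\ol{G_\nu}\subset G_{\nu+1}$ and $\bigcup G_\nu=\Omega$. Denote the functions of Lemma \ref{basis} for $G_\nu$ by $u_p^\nu$ and $v_p^\nu$.

\begin{Proposition}\label{limit}
Along a subsequence, $u_p^\nu(z)$ and $v_p^\nu(z)$ converge in $C^\infty_{\rm loc}(\Omega\times\Omega)$. The limits $u_p(z)$ and $v_p(z)$ are analytic in $z$ and have the following properties.
\begin{enumerate}
\item We have $u_p(p)=0$, $v_p(p)=1$, and $|u_p|<|v_p|$ in $\Omega$. The equations \eqref{eq-Dirac} hold.
\item For $t\in\D$, the functional $c=B_p((v-\ol tu)^2,\,\cdot\,)$ on $\A(\Omega,Z)$ and the element $a=[(u-tv)/(v-\ol tu)]$ satisfy $\norm a=1$ and $c(a)=\norm c>0$.
\item If $p$ is not a node, then $[u],[v],[\nabla v]$ is a basis for $\A$. The numbers defined by \eqref{kappa} satisfy $|\kappa|<1$, and \eqref{Schwarz} holds for all $h$ in the unit ball of $H^\infty(\Omega)$.
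\end{enumerate}
\end{Proposition}

\begin{proof}
Let $K\subset\Omega$ be compact and let $p,\zeta\in K$. If $h\in H^\infty(\Omega)$, $\norm h_\infty\le1$, $h(\zeta)=0$, and $\phi\in A(G_\nu)$, then
\[
|h'(\zeta)|\,|\phi(\zeta)|^2=\left|\frac1{2\pi i}\int_{\partial G_\nu}\frac{h\phi^2\,dz}{(z-\zeta)^2}\right|\le\norm{\phi}_p^2\sup_{z\in\partial G_\nu}\frac{|Q(z)|}{|z-p|\,|z-\zeta|^2}.
\]
Since $\deg Q=3$, the supremum is bounded for large $\nu$. The Carath\'eodory metric $\sup_h|h'(\zeta)|$ is positive and lower semicontinuous, so it is bounded below on $K$. Thus there is a constant $C_K$ such that
\begin{equation}\label{evaluation}
|\phi(\zeta)|\le C_K\norm{\phi}_p,\qquad p,\zeta\in K,\quad \nu\text{ large}.
\end{equation}

We claim that $\norm{v_p^\nu}_p$ is bounded for $p\in K$ and large $\nu$. If not, divide $u^\nu_{p_\nu}$ and $v^\nu_{p_\nu}$ by their common norm along a sequence on which this norm tends to infinity and $p_\nu\to p$. By \eqref{evaluation} we may assume that the normalized functions $\hat u_\nu,\hat v_\nu$ converge locally uniformly. The $\hat v_\nu$ have no zeros and their limit vanishes at $p$, so the limit is zero by Hurwitz's theorem. This contradicts $B_{p_\nu}(\hat u_\nu,\hat v_\nu)=1$. It follows from the claim that $u^\nu$ and $v^\nu$ are locally uniformly bounded on $\Omega\times\Omega$.

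Let $\Delta$ be a disk such that the closure of the concentric disk $2\Delta$ lies in $\Omega$. For $p\in\Delta$ and $z\in\Omega\setminus2\Delta$, Lemma \ref{Dirac} gives
\[
\partial_pu^\nu=\frac{u^\nu}{2(z-p)}+\beta^\nu v^\nu,\qquad \dpb v^\nu=\ol{\beta^\nu}u^\nu,\qquad
\beta^\nu(p)=-\frac{3}{4\pi i}\int_{\partial(2\Delta)}\frac{u_p^\nu(\zeta)\,d\zeta}{(\zeta-p)^2}.
\]
The right-hand sides are bounded. Interior estimates for $\partial_p$ and $\dpb$ now bound $u^\nu$ and $v^\nu$ in $C^{0,1/2}$, as functions of $p$, on smaller disks. In the same way, a $C^{k,1/2}$ bound for $u^\nu,v^\nu$ gives one for $\beta^\nu$, and then a $C^{k+1,1/2}$ bound for $u^\nu,v^\nu$. These bounds are locally uniform in $z$, and they extend to $z\in2\Delta$ by the maximum principle. The Arzel\`a--Ascoli theorem provides the subsequence.

Statement (i) follows from Hurwitz's theorem and the maximum principle. For (ii), let $\phi=v^\nu-\ol tu^\nu$, so that $C_p\phi=u^\nu-tv^\nu$. For $x\in H^\infty(\Omega)$ we have
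\[
|B_p(\phi^2,x)|=\left|\int_{\partial G_\nu}\phi^2x\,\omega_p\right|\le\norm{x}_\infty B_p(\phi,C_p\phi),\qquad B_p(\phi,C_p\phi)=\norm\phi_p^2\ge C_K^{-2}.
\]
In the limit, $\norm c\le c(a)$ and $c(a)>0$. Since $\norm a\le1$, this proves (ii).

Finally, each function $v^\nu-su^\nu$ with $s\in\C$ takes the value $1$ at $p$. By \eqref{evaluation}, the right-hand side of \eqref{gap} is at least $C_K^{-4}$. The determinants $\delta$ converge, and their limit is therefore non-zero. This gives the basis in (iii) and the convergence of $\kappa$ and $\alpha$. The remaining assertions follow from \eqref{gap} and \eqref{Schwarz}.
\end{proof}

We fix such limits from now on and put $f_p:=u_p/v_p$. Taking $t=0$ in (ii) shows that $\norm{[f_p]}=\norm{f_p}_\infty=1$. The following lemma will allow us to pass from three nodes to $n$ nodes.

\begin{Lemma}\label{separate}
The functions $f_p$, $p\in\Omega$, separate the points of $\Omega$, and their derivatives have no common zero.
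\end{Lemma}

\begin{proof}
We first show that there is no point $\zeta$ with $u_p(\zeta)=0$ for all $p$. Otherwise \eqref{eq-Dirac} gives $\beta\equiv0$, and so $2(z-p)\partial_pu=u$. Expand $u_p(z)=\sum_k b_k(p)(z-p)^k$ and let $k$ be the least index with $b_k\not\equiv0$. Comparing coefficients of $(z-p)^k$ yields $-2kb_k=b_k$, which is absurd.

Wherever the expressions are defined, \eqref{eq-Dirac} reads
\[
\dpb\log v=\ol\beta f,\qquad \partial_p\log u=\frac1{2(z-p)}+\frac\beta f.
\]
Suppose that $z\neq\zeta$ and $f_p(z)=f_p(\zeta)$ for all $p$. By the first equation, $g(p):=v_p(z)/v_p(\zeta)$ is a zero-free analytic function on $\Omega$. On the non-empty open set where $u_p(\zeta)\ne0$ we have $g(p)=u_p(z)/u_p(\zeta)$. There the second equation gives
\[
\frac{\partial_pg}{g}=\frac1{2(z-p)}-\frac1{2(\zeta-p)}.
\]
This is impossible, since the right-hand side has poles in $\Omega$. Similarly, if $f_p'(z)=0$ for all $p$, then $g(p):=v_p'(z)/v_p(z)$ is analytic on $\Omega$ and $\partial_pg=-\frac12(z-p)^{-2}$ on an open set. This is again impossible.
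\end{proof}

\section{Isometric isomorphisms}\label{SectionIso}

Until the proof of Theorem \ref{main} we continue to assume that $\deg Z=3$. Then $\dim\m=2$, and the projective line
\[
\Sigma:=\mathbb{P}(\m^*)
\]
is a topological sphere. We will make no use of its standard complex structure.

\subsection{Embedding the domain}
For $p\in\Omega$ let $t=f_p(z_1)$ and set
\[
\phi_p:=v_p-\ol tu_p,\qquad a_p:=[(u_p-tv_p)/\phi_p],\qquad c_p:=B_p(\phi_p^2,\,\cdot\,).
\]
By Proposition \ref{limit}, $(a_p,c_p)$ is a norming pair. Define the continuous map
\[
\iota:\Omega\to\Sigma,\qquad \iota(p):=\C\,c_p|_{\m}.
\]
By Lemma \ref{pairs}, the point $\iota(p)$ determines $c_p$ up to a scalar. Since $\phi_p$ has no zeros, we also have the following.

\begin{Remark}\label{nodes}
If $p$ is not a node, then $c_p$ annihilates no minimal ideal of $\A$. If $p$ is a node, then $c_p$ annihilates exactly one, namely the span of $[Q/(z-p)]$.
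\end{Remark}

Near a point which is not a node, choose $\ell_p\in\A$ depending analytically on $p$ with $\ell_p^2=[z-p]$. Put
\[
\bu:=\ell_p[u_p],\qquad \bv:=\ell_p[v_p],\qquad W_p:=\spn\{\bu,\bv\}\subset\A .
\]
Multiplication by $\ell_p$ turns $\nabla$ into $\partial_p$. Hence $\partial_p\bv\notin W_p$, and
\begin{equation}\label{modW}
\partial_p\bu\equiv0,\qquad \dpb\bv\equiv0,\qquad \dpb\bu\equiv\kappa\,\partial_p\bv\pmod{W_p}.
\end{equation}
The derivative of $\bv$ in the real direction $\xi\partial_p+\ol\xi\dpb$ is congruent to $\xi\partial_p\bv$. Thus $p\mapsto W_p$ is an immersion into the Grassmannian of planes in $\A$.

Let $J_p$ be the conjugate-linear involution of $W_p$ which interchanges $\bu$ and $\bv$. With $\lambda_p:=\ell_p[\phi_p]$, we have
\begin{equation}\label{lambda}
c_p=\tau(\lambda_p^2\,\cdot\,),\qquad W_p=\spn\{\lambda_p,a_p\lambda_p\},\qquad J_p\lambda_p=a_p\lambda_p.
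\end{equation}

\begin{Proposition}\label{embedding}
The map $\iota$ is a homeomorphism of $\Omega$ onto an open subset of $\Sigma$.
\end{Proposition}

\begin{proof}
By invariance of domain, we need only prove injectivity. Let $\iota_\nu:G_\nu\to\Sigma$ be the analogous map for $G_\nu$, so that $\iota_\nu\to\iota$ locally uniformly.

We first show that $\iota_\nu$ is injective. In this paragraph all objects refer to $G=G_\nu$. Suppose that $\iota_\nu(p)=\iota_\nu(q)$. By Lemmas \ref{pairs} and \ref{strict}, applied to $G$, there is a $\mu\ne0$ such that $c_q=\mu^2c_p$ and
\[
F:=\frac{C_q\phi_q}{\phi_q}=\frac{C_p(\mu\phi_p)}{\mu\phi_p}.
\]
The differential $\sigma:=\phi_q^2\omega_q-\mu^2\phi_p^2\omega_p$ has no poles on $\ol G$, and
\[
F\sigma=|\phi_q|^2|\omega_q|-|\mu\phi_p|^2|\omega_p|
\]
is real along $\partial G$. Write $F\sigma=g\,dz$. Then $g=\theta\ol g$ with $\theta=\ol{dz}/dz$, and $\operatorname{wind}\theta=2m-4$. By \eqref{count}, either $g\equiv0$ or $g$ has at most $m-2$ zeros in $G$. But $F$ is a proper map of $G$ onto $\D$, so it has at least $m$ zeros. Hence $\sigma=0$. Since $\phi_p$ and $\phi_q$ have no zeros in $G$, we conclude that $p=q$.

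Next, $\iota$ is injective near any $p_0$ which is not a node. Indeed, suppose that $p,q$ are close to $p_0$ and $\iota(p)=\iota(q)$. Then $a_q$ is a multiple of $a_p$ and $(\lambda_q/\lambda_p)^2$ is a scalar. Since $\lambda_q/\lambda_p$ is close to $1$, it is itself a scalar. By \eqref{lambda} we have $W_q=W_p$, whence $p=q$.

Now suppose that $\iota(p)=\iota(q)$ with $p\ne q$. By Remark \ref{nodes}, $p$ is not a node. Choose a small closed disk $\Delta$ about $p$ which omits $q$ and on which $\iota$ is injective. In a chart at $\iota(p)$, the curve $\iota(\partial\Delta)$ winds once around $\iota(p)$. For large $\nu$, the curve $\iota_\nu(\partial\Delta)$ then winds around $\iota_\nu(q)$. Thus $\iota_\nu(q)\in\iota_\nu(\Delta)$, which is a contradiction.
\end{proof}

\subsection{Comparing two domains}
Let $\Phi:\A(\Omega,Z)\to\A(\wt\Omega,\wt Z)$ be an isometric isomorphism, and use it to identify the two algebras. Label the nodes so that evaluation at $\wt z_1$ corresponds to evaluation at $z_1$. The two domains then have the same $\m$, the same $\Sigma$, and the same norming pairs. Objects which belong to $\wt\Omega$ will carry a tilde.

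\begin{Proposition}\label{transition}
The sets $\iota(\Omega)$ and $\wt\iota(\wt\Omega)$ intersect. Where it is defined, the map $p\mapsto q=\wt\iota^{\,-1}(\iota(p))$ is conformal. It takes nodes to nodes and non-nodes to non-nodes, and away from the nodes
\[
\wt\rho(q)\,|dq|=\rho(p)\,|dp|.
\]
\end{Proposition}

\begin{proof}
The class of $Q/(z-z_3)$ spans a minimal ideal which is contained in $\m$. By Remark \ref{nodes}, this ideal is annihilated by $c_{z_3}$ and by $\wt c_{q}$ for some node $q$ of $\wt Z$. Since $\dim\m=2$, we get $\iota(z_3)=\wt\iota(q)$. The same remark gives the statement about nodes. By Proposition \ref{embedding}, the transition map is a homeomorphism between open sets. It is therefore enough to work near a point which is not a node.

Write $\wt\tau=\tau(e^2\,\cdot\,)$ with $e\in\A$ invertible. By Lemma \ref{pairs}, there is locally a continuous function $\mu(p)\neq0$ such that $\wt c_q=\mu^2c_p$ and $\wt a_q=(\ol\mu/\mu)a_p$. Then $e\wt\lambda_q/(\mu\lambda_p)$ is a square root of $1$ which depends continuously on $p$. It is therefore constant, and we may absorb it into $e$. We now replace $\wt\ell_q$ by $e\wt\ell_q$, which affects none of $\wt\alpha$, $\wt\kappa$, and \eqref{modW}. This gives
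\[
\wt\lambda_q=\mu\lambda_p,\qquad \wt a_q\wt\lambda_q=\ol\mu\,a_p\lambda_p .
\]
By \eqref{lambda} we have $\wt W_q=W_p$ and $\wt J_q=J_p$. As $W$ and $\wt W$ are immersions, $p\mapsto q$ is a diffeomorphism. Moreover, there are smooth functions $s,r$ such that
\[
\wt\bu=s\bu+r\bv,\qquad \wt\bv=\ol r\bu+\ol s\bv.
\]
Evaluation at $z_1$ gives
\[
|\wt\bv(z_1)|^2-|\wt\bu(z_1)|^2=(|s|^2-|r|^2)\big(|\bv(z_1)|^2-|\bu(z_1)|^2\big).
\]
Both differences of values are positive by Proposition \ref{limit}(i), so $s\ne0$.

Write $\partial_q=\xi\partial_p+\eta\dpb$, so that $\partial_{\bar q}=\ol\eta\partial_p+\ol\xi\dpb$. In view of \eqref{modW}, the conditions $\partial_q\wt\bu\in W_p$ and $\partial_{\bar q}\wt\bv\in W_p$ become
\[
\kappa s\eta+r\xi=0,\qquad \kappa\,\ol{r\xi}+\ol{s\eta}=0.
\]
Since $|\kappa|<1$, we obtain $s\eta=r\xi=0$. Hence $\eta=0$, $\xi\ne0$, and $r=0$. In other words, the transition map is conformal, $\wt\bu=s\bu$, and $\wt\bv=\ol s\bv$.

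Finally, using any determinant function on $\A$, we may write \eqref{kappa} as
\[
\alpha=\frac{\det(\partial_p^2\bv,\bv,\partial_p\bv)}{\det(\bu,\bv,\partial_p\bv)},\qquad
\kappa=\frac{\det(\bu,\bv,\dpb\bu)}{\det(\bu,\bv,\partial_p\bv)}.
\]
The product and chain rules give $\wt\alpha=(\ol s/s)\,\xi^2\alpha$ and $\wt\kappa=(s/\ol s)(\ol\xi/\xi)\,\kappa$. Thus $\wt\rho=|\xi|\rho$, where $\xi=dp/dq$.
\end{proof}

\subsection{A removability lemma}
To show that the two embedded domains coincide we need one more fact. Recall that a compact set whose complement is connected and carries no non-constant bounded analytic function is totally disconnected. Such a set and its compact subsets are removable for bounded analytic functions \cite[Ch.~I]{Garnett}.

\begin{Lemma}\label{removable}
Let $V\subset U$ be domains in $\widehat\C$, let $F\subset U$ be finite, and let $\rho|dz|$ be a continuous conformal metric on $U\setminus F$. Suppose that $|h'|\le\rho\norm h_\infty$ on $V\setminus F$ for every $h\in H^\infty(V)$. Then $V$ is dense in $U$, and every $h\in H^\infty(V)$ extends to a function in $H^\infty(U)$.
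\end{Lemma}

\begin{proof}
We may assume that $\infty\in V$. Let $x\in\partial V\cap(U\setminus F)$. Choose a disk $\Delta$ centered at $x$ such that the closure of $5\Delta$ lies in $U\setminus F$, and let $M$ be a bound for $\rho$ on $5\Delta$.

The set $V$ is dense in $2\Delta$. Otherwise there is a $y\in2\Delta$ with $r:=\dist(y,V)>0$. The functions $r^k(z-y)^{-k}$ are bounded by $1$ on $V$. Their derivatives have modulus $k/r$ at a point of $\ol V$ nearest to $y$, and this point lies in $4\Delta$. Hence $k/r\le M$ for all $k$, which is absurd.

Let $E=\ol\Delta\setminus V$. Its complement $V\cup(\widehat\C\setminus\ol\Delta)$ is connected. If $g\in H^\infty(\widehat\C\setminus E)$, then $|g'|\le M\norm g_\infty$ on $2\Delta\setminus E$ by density. Cauchy's estimate bounds $g'$ outside $2\Delta$. Differentiation is thus a bounded operator on $H^\infty(\widehat\C\setminus E)$. It follows that the Taylor series of $g$ at any finite point converges in the whole plane. So $g$ is the restriction of an entire function which is bounded near $\infty$, and $g$ is constant.

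Consequently $E$ is totally disconnected, and $x$ has an open neighborhood $N\subset\Delta$ for which $N\setminus V$ is compact and removable. Every $h\in H^\infty(V)$ extends to $N$. We have also shown that $\ol V\cap(U\setminus F)$ is open and closed in $U\setminus F$, so $V$ is dense in $U$. The local extensions agree by continuity, and the points of $F$ are removable singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n=3$. By Proposition \ref{transition}, the charts $\iota^{-1}$ and $\wt\iota^{\,-1}$ make
\[
U:=\iota(\Omega)\cup\wt\iota(\wt\Omega)
\]
into a connected Riemann surface. As an open subset of the sphere $\Sigma$, this surface is planar. By Koebe's general uniformization theorem \cite[Ch.~III]{AS}, we may regard $U$ as a domain in $\widehat\C$.

The metrics $\rho|dp|$ and $\wt\rho|dq|$ combine to give a continuous metric on the complement of a finite set in $U$. By Proposition \ref{limit}(iii), Lemma \ref{removable} applies to $V=\iota(\Omega)$. The coordinate $z$ is a quotient of two functions in $H^\infty(\Omega)$, since
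\[
z-z_1=\frac{g}{g/(z-z_1)}
\]
for any non-zero $g\in H^\infty(\Omega)$ with $g(z_1)=0$. Therefore $\iota^{-1}$ extends to a meromorphic function $\zeta$ on $U$. This function is an open map which is injective on a dense open set, so it is injective. All of $H^\infty(\Omega)$ extends boundedly to $\zeta(U)$. Maximality gives $\zeta(U)=\Omega$, that is, $\iota(\Omega)=U$. In the same way $\wt\iota(\wt\Omega)=U$. Thus
\[
\psi:=\iota^{-1}\circ\wt\iota
\]
is a conformal map of $\wt\Omega$ onto $\Omega$.

By Remark \ref{nodes}, $\psi$ matches the nodes in the same way that $\Phi$ matches the minimal ideals, and hence the local summands, of the two algebras. So $\psi(\wt Z)=Z$ with multiplicities, and $\Psi[f]:=[f\circ\psi]$ is an isometric isomorphism which agrees with $\Phi$ on idempotents. If the nodes are distinct, then $\Phi=\Psi$.

Suppose instead that $z_0=\psi(\wt z_0)$ is a node of multiplicity $k\ge2$. Let $e_0\in\A$ be its idempotent and put $x=[z-z_0]$. Computing residues, we find that
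\[
\frac{c_p(x^{k-1}e_0)}{c_p(x^{k-2}e_0)}=-(p-z_0)+O(|p-z_0|^2),\qquad p\to z_0,
\]
and similarly for $\wt\Omega$. Write $\Phi(xe_0)=b\,\wt x\,\wt e_0$ modulo $\wt x^{\,2}\wt e_0$. Since $\wt c_q\circ\Phi$ is a multiple of $c_{\psi(q)}$, the two expansions give $\psi'(\wt z_0)=b$. It follows that the automorphism $\Psi^{-1}\Phi$ has $1$ as its only eigenvalue. Being an isometry, it is the identity. This proves existence when $n=3$.

Now let $n\ge3$ be arbitrary and choose $Y\le Z$ of degree three. Then $\Phi$ maps $I_Y/I_Z$ onto $I_{\wt Y}/I_{\wt Z}$ for some $\wt Y\le\wt Z$, and it induces an isometric isomorphism of $\A(\Omega,Y)$ onto $\A(\wt\Omega,\wt Y)$. Use the resulting conformal map to identify the domains. We may then assume that $\wt\Omega=\Omega$, that $\wt Y=Y$, and that the induced isomorphism is the identity.

Let $f_p$ be the functions associated with $Y$. The class $\Phi(f_p+I_Z)$ has a representative of norm at most one, and this representative agrees with $f_p$ on $Y$. By Lemma \ref{strict}, it equals $f_p$. Hence
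\begin{equation}\label{agree}
\Phi(f+I_Z)=f+I_{\wt Z}
\end{equation}
whenever $f$ is a polynomial in the functions $f_p$. By Lemma \ref{separate}, such polynomials realize every jet on $Z+\wt Z$. Therefore \eqref{agree} holds for all $f\in H^\infty(\Omega)$, and $\wt Z=Z$.

For uniqueness, suppose that an automorphism $\psi$ of $\Omega$ induces the identity on $\A(\Omega,Z)$. Then $f_p\circ\psi=f_p$ for all $p$ by Lemma \ref{strict}, so $\psi(z)=z$ by Lemma \ref{separate}.
\end{proof}

\subsection{Some consequences}
The first corollary is simply the case of distinct nodes, with $\Phi$ the identity map of $\C^3$.

\begin{Corollary}\label{three}
Let $z_1,z_2,z_3$ and $\wt z_1,\wt z_2,\wt z_3$ be triples of distinct points in maximal domains $\Omega$ and $\wt\Omega$. The two Pick bodies are equal if and only if some conformal map of $\wt\Omega$ onto $\Omega$ takes $\wt z_j$ to $z_j$ for $j=1,2,3$.
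\end{Corollary}

The algebra structure can be dropped from the hypothesis altogether.

\begin{Corollary}\label{equivalences}
For maximal domains and divisors of degree $n\ge3$, the following are equivalent.
\begin{enumerate}
\item The open unit balls of $\A(\Omega,Z)$ and $\A(\wt\Omega,\wt Z)$ are biholomorphic.
\item $\A(\Omega,Z)$ and $\A(\wt\Omega,\wt Z)$ are isometric as complex Banach spaces.
\item These algebras are completely isometrically isomorphic.
\item There is a conformal map of $\wt\Omega$ onto $\Omega$ which takes $\wt Z$ to $Z$.
\end{enumerate}
Every surjective linear isometry between them has the form $[f]\mapsto\zeta[f\circ\psi]$, where $|\zeta|=1$ and $\psi$ is as in {\rm(iv)}.
\end{Corollary}

\begin{proof}
Clearly (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Complex Banach spaces have biholomorphic open unit balls if and only if they are linearly isometric \cite{KU}, so (i) and (ii) are equivalent. Pick algebras are unital operator algebras \cite{CLW}. Arazy and Solel \cite{ArazySolel} showed that a surjective linear isometry between such algebras is an isometric Jordan isomorphism followed by multiplication by a unitary element $\zeta$, where $\zeta$ and $\zeta^{-1}$ belong to the target algebra. A representative of $\zeta$ of norm one has modulus one at the nodes, so $\zeta$ is a constant. A Jordan isomorphism between commutative algebras is multiplicative, and Theorem \ref{main} applies.
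\end{proof}

In particular, for a maximal plane domain and at least three nodes, the finite group found by Biswas \cite{Biswas} is the group of conformal automorphisms which permute the nodes. For the disk, we recover the classification of the algebras $H^\infty/\Theta H^\infty$ in \cite{GRW} when $\deg\Theta\geq3$, now with repeated zeros allowed.

For a compact set $E\subset\C$ with connected complement, let $\mathcal V(E)\subset\C^2$ be the set of pairs $(a_1,a_2)$ such that some function in the unit ball of $H^\infty(\widehat\C\setminus E)$ has the expansion
\[
f(z)=\frac{a_1}{z}+\frac{a_2}{z^2}+\cdots
\]
at $\infty$. The maximum of $|a_1|$ over $\mathcal V(E)$ is the analytic capacity of $E$.

\begin{Corollary}\label{Laurent}
Suppose that $\widehat\C\setminus E$ and $\widehat\C\setminus\wt E$ are maximal domains. Then $\mathcal V(E)=\mathcal V(\wt E)$ if and only if there is a conformal map between these domains of the form $\psi(z)=z+O(1/z)$ near $\infty$.
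\end{Corollary}

\begin{proof}
Take $Z$ to be $\infty$ with multiplicity three. Then $\mathcal V(E)$ is the unit ball of $\m$. The unit ball of $\A$ consists of the unimodular constants together with the images of this ball under disk automorphisms. Thus $\mathcal V(E)=\mathcal V(\wt E)$ if and only if the identity map on jets is isometric. A conformal map induces the identity on jets precisely when $1/\psi(z)=1/z+O(1/z^3)$.
\end{proof}

\begin{Remark}
If $\deg Z=2$, then $\dim\m=1$, and the argument just given shows that the norm of $\A(\Omega,Z)$ is determined by a single number. This is the Carath\'eodory distance between the nodes, or the Carath\'eodory metric at a double node. Every two-dimensional Pick algebra is therefore isometrically isomorphic to a Pick algebra of $\D$, and Theorem \ref{main} fails for $n=2$.
\end{Remark}

\section{Riemann surfaces}\label{SectionSurfaces}

We close by examining the role of planarity. Let $R$ be a \emph{finite bordered Riemann surface}, that is, the interior of a connected compact Riemann surface with non-empty border. Pick algebras $\A(R,Z)$ are defined as before.

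\begin{Example}\label{hyperelliptic}
Let $\Theta$ be a Blaschke product with $n\ge2$ simple zeros and let
\[
R=\{(z,w)\in\D\times\C:w^2=\Theta(z)\}.
\]
Let $Z$ consist of the $n$ points of $R$ with $w=0$. Replacing $f(z,w)$ by $\frac12(f(z,w)+f(z,-w))$ does not change the values on $Z$ and does not increase the norm. Hence $\A(R,Z)$ is isometrically isomorphic to $H^\infty/\Theta H^\infty$. If $n=2\gamma+2$, then $R$ has genus $\gamma$ and two boundary curves, so it is not a disk.
\end{Example}

One more node is enough.

\begin{Theorem}\label{surfaces}
Let $R$ and $\wt R$ be finite bordered Riemann surfaces, where $R$ has genus $\gamma$. Suppose that $\Phi:\A(R,Z)\to\A(\wt R,\wt Z)$ is an isometric isomorphism and $n=\deg Z\ge2\gamma+3$.
\begin{enumerate}
\item There is a proper analytic map of $\wt R$ onto $R$.
\item If $\wt R$ has genus at most $\gamma$, then $R$ and $\wt R$ are conformally equivalent.
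\item If, in addition, $n\ge4\gamma+4$, then $\Phi$ is composition with a conformal map.
\end{enumerate}
\end{Theorem}

The proof is different from that of Theorem \ref{main} and needs some preparation. Let $m$ be the number of boundary curves of $R$, and let $X$ be its double, which has genus $g=2\gamma+m-1$. We use the following classical facts about extremal interpolation \cite{Ahlfors,Garabedian,Heins}. Each $x\in\A(R,Z)$ of norm one has a unique representative $f_x$ of norm one. Unless $f_x$ is constant, it is a proper map of $R$ onto $\D$ of degree at most $N:=g+n-1$.

Such a map $f$ extends to a meromorphic function on $X$, and $R=\{|f|<1\}$. Its restriction to each boundary curve is a covering of the circle. Let $D$ be the divisor $f^{-1}(1)\subset\partial R$, and let $L(D)$ be the space of meromorphic functions on $X$ whose poles are bounded by $D$. The functions in $L(D)$ which are purely imaginary on $\partial R$ form a real space $V_f$, and $L(D)=V_f\oplus iV_f$.

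\begin{Lemma}\label{faces}
Let $x$ be a non-scalar element of norm one, and let $f=f_x$. If $V_f$ generates the field of meromorphic functions on $X$, then there is a proper analytic map $\pi:\wt R\to R$ such that $\Phi[k]=[k\circ\pi]$ for all $k\in V_f$.
\end{Lemma}

\begin{proof}
Call an analytic function $h$ on $R$ \emph{positive} if $\Re h\ge0$, and let $\mathcal C$ be the cone of classes of positive functions. We have $y\in\mathcal C$ if and only if $y+1$ is invertible and $\norm{(y-1)(y+1)^{-1}}\le1$. Thus $\Phi(\mathcal C)=\wt{\mathcal C}$.

Put $h=(1+f)/(1-f)$, which is the only positive function in its class. Define $\wt f=f_{\Phi x}$ and $\wt h$ in the same way on $\wt R$. The real part of each $k\in V_f$ is the Poisson integral of a real measure on $D$, and the measure of $h$ has positive mass at every point of $D$. So $h\pm\epsilon k$ are positive for small $\epsilon$. In particular, $k\mapsto[k]$ is injective on $V_f$. Conversely, suppose that $h_\pm$ are positive and $[h_+]+[h_-]=2[h]$. Then $h_++h_-=2h$, so the measures of $h_\pm$ are carried by $D$, and $h_\pm\in V_f$ by reflection. It follows that
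\[
\{[k]:k\in V_f\}=\{y:[h]\pm\epsilon y\in\mathcal C\text{ for some }\epsilon>0\}.
\]
The same argument shows that $k\in V_f$ is positive whenever $[k]\in\mathcal C$. Hence $[Tk]=\Phi[k]$ defines a real-linear bijection $T:V_f\to V_{\wt f}$ which preserves positivity in both directions. Note that $Ti=i$ and $Th=\wt h$.

For real $s$, apply this to $h_s:=1/(h-is)$, which arises from a disk automorphism of $f$. The corresponding space is $ih_sV_f$. Since $\Phi$ is multiplicative, the corresponding bijection is $ih_sk\mapsto i\wt h_s\,Tk$. The function $ih_sk$ is positive if and only if $ik\ge0$ at each pole of $h_s$. Thus $T$ maps the first of the polyhedral cones
\[
\{k\in V_f:ik\ge0\text{ on }h^{-1}(is)\},\qquad\{k\in V_{\wt f}:ik\ge0\text{ on }\wt h^{-1}(is)\}
\]
onto the second. These cones have $-i$ as an interior point and do not contain $i$, so they have facets. Comparing a pair of corresponding facets and using $Ti=i$, we obtain points $\zeta_s\in h^{-1}(is)$ and $\wt\zeta_s\in\wt h^{-1}(is)$ such that
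\[
k(\zeta_s)=(Tk)(\wt\zeta_s),\qquad k\in V_f.
\]

Let $k_1,\ldots,k_r$ be a basis for $V_f$. The irreducible algebraic curves parametrized by $(k_1,\ldots,k_r)$ and $(Tk_1,\ldots,Tk_r)$ have infinitely many points in common, so they coincide. By hypothesis, $X$ is the normalization of this curve. There is therefore an analytic map $\pi:\wt X\to X$ with $Tk=k\circ\pi$. In particular $\wt f=f\circ\pi$, whence $\wt R=\pi^{-1}(R)$.
\end{proof}

The use of Borsuk's theorem in the next proof follows Fisher and Micchelli \cite{FM}.

\begin{Lemma}\label{birational}
If $n\ge2\gamma+3$, then there is a non-scalar $x$ of norm one such that $V_{f_x}$ generates the field of meromorphic functions on $X$. Moreover, $f_x$ has degree at least $n-1$ on one boundary curve.
\end{Lemma}

\begin{proof}
Call a non-constant map $\sigma:X\to\mathbb P^1$ \emph{rigid} if $\dim H^0(X,\sigma^*T\mathbb P^1)=3$. This space is the tangent space at $\sigma$ to the scheme of maps from $X$ to $\mathbb P^1$ \cite[Sect.~I.2]{Kollar}. The orbit of a rigid map under the M\"obius group is therefore open. Maps of degree at most $N$ form a scheme of finite type, so there are only finitely many such orbits among them.

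Fix a boundary curve $\Gamma$. We can now choose an arc $J\subset\Gamma$ so short that
\begin{enumerate}
\item[(a)] every rigid map of degree at most $N$ is injective on $J$,
\item[(b)] $\int_J|\xi|<N^{-1}\int_\Gamma|\xi|$ for every non-zero holomorphic differential $\xi$ on $X$.
\end{enumerate}
Here (b) is possible because these differentials form a finite-dimensional space.

By uniqueness and weak-$*$ compactness, $x\mapsto f_x$ is an odd continuous map from the unit sphere of $\m$ into $L^\infty(\partial R)$ with the weak-$*$ topology. This sphere has dimension $2n-3$. Parametrize $J$ by $t\in[0,1]$. By the Borsuk--Ulam theorem, there is an $x$ for which $f=f_x$ satisfies
\[
\int_0^1t^j\Re f\,dt=0,\qquad 0\le j\le 2n-4.
\]
Since $f(z_1)=0$, the function $f$ is not constant. Thus $\Re f$ changes sign at least $2n-3$ times on $J$, and $f$ takes one of the values $\pm i$ at $n-1$ or more points of $J$. Hence $d:=\deg f\ge n+m-2$. The Riemann--Roch theorem gives
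\[
\dim L(D)\ge d+1-g\ge n-2\gamma\ge3.
\]

The field generated by $V_f$ is the function field of a compact surface $X_0$, and its inclusion corresponds to a map $\sigma:X\to X_0$ of some degree $e\le N$. We must show that $e=1$. Write $f=f_0\circ\sigma$, $d_0=\deg f_0$, and $D_0=f_0^{-1}(1)$. Then
\begin{equation}\label{pullback}
L(D)=\sigma^*L(D_0).
\end{equation}
The reflection of $X$ descends to $X_0$, which is the double of $R_0:=\{|f_0|<1\}$. If $R_0$ has $m_0$ boundary curves and $X_0$ has genus $g_0$, then $m\le em_0$ and $g_0\ge m_0-1$.

We claim that $\sigma$ is injective on $J$. If $g_0=0$, then $d_0\ge2$ by \eqref{pullback}. Applying \eqref{pullback} to functions whose poles lie over two given points of $D_0$, we see that $\sigma$ is rigid, so (a) applies. If $g_0\ge1$ and $\sigma$ is not injective on $J$, then $\sigma(J)$ is an entire boundary curve of $R_0$. The pullback of a non-zero holomorphic differential on $X_0$ then violates (b). This proves the claim, and it follows that $d_0\ge n+m_0-2$.

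Holomorphic differentials which vanish on $D_0$ pull back to holomorphic differentials which vanish on $D$. By \eqref{pullback} and the Riemann--Roch theorem, $ed_0-g\le d_0-g_0$. Therefore
\[
(e-1)(n+m_0-2)\le g-g_0\le2\gamma+m-m_0\le2\gamma+(e-1)m_0.
\]
This says that $(e-1)(n-2)\le2\gamma$, which forces $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The two lemmas provide a proper map $\pi:\wt R\to R$, which proves (i). Suppose that $\wt R$ has genus at most $\gamma$. If $\gamma=0$, then both surfaces are conformally equivalent to domains bounded by analytic curves. Such domains are maximal, so (ii) and (iii) follow from Theorem \ref{main}.

If $\gamma\ge1$, then the Euler characteristic $\chi(R)$ is negative. Applying (i) to $\Phi^{-1}$ gives a proper map $\wt\pi:R\to\wt R$. By the Riemann--Hurwitz formula,
\[
\chi(R)\le(\deg\wt\pi)\,\chi(\wt R)\le(\deg\wt\pi)(\deg\pi)\,\chi(R).
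\]
Hence $\deg\pi=1$, which proves (ii).

For (iii), let $Y$ be any divisor of degree two in $R$ and let $Y^*$ be its reflection in $X$. Consider a meromorphic differential on $X$ which is real along $\partial R$, has poles bounded by $Y+Y^*$, and vanishes on $D$. If it is not zero, it has an even number of zeros on each boundary curve. It then has at least $(n-1)+2(m-1)$ zeros, and at most $2g+2=4\gamma+2m$. This is impossible when $n\ge4\gamma+4$. Since $D$ and $Y+Y^*$ are invariant under reflection, it follows that $H^1(X,D-Y-Y^*)=0$. Thus $L(D)$ realizes every jet on $Y$.

Consequently, polynomials in the elements of $V_f$ realize every jet on $Z+\pi(\wt Z)$. The identity $\Phi[k]=[k\circ\pi]$ of Lemma \ref{faces} therefore extends to all $k\in H^\infty(R)$.
\end{proof}

\begin{Remark}
Example \ref{hyperelliptic} shows that the bound $2\gamma+3$ in parts (i) and (ii) is sharp for every $\gamma$. We do not know whether the bound in (iii) can be lowered to $2\gamma+3$ when $\gamma\ge1$. For $\gamma=0$ it can, by Theorem \ref{main}.
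\end{Remark}

\end{document}
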